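\documentclass[11pt,reqno]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dex}{\delta_{\mathrm{ex}}}
\newcommand{\dW}{\delta_{\mathrm{W}}}
\newcommand{\uu}{\mathbf{u}}
\setlist[enumerate]{label=(\roman*),nosep}

\title{Minimum Degree Thresholds for $H$-factors\\ with High Discrepancy in Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta_q^*(H)$ be the minimum degree threshold above which every $q$-edge-colored graph has a perfect $H$-factor with a linear surplus of some color. Brada\v{c}, Christoph and Gishboliner determined $\delta_2^*(H)$ for every graph $H$. We express $\delta_q^*(H)$, for all $H$ and $q$, as a supremum over weighted colored graphs, and we identify the extremal graphs in almost all cases. For $\chi(H)\le3$ this gives closed formulas for every $q$. For $\chi(H)\geq4$ it gives an explicit finite list of linear programs, valid for every $H$ if $q=3$ or $\chi(H)\ge4q$, and for every $q$ if $H$ lies outside four explicit families of non-regular graphs. An example shows that some such exception is necessary. In particular we determine $\delta^*_q(K_r)$ for all $r$ and $q$, a problem posed by Chan, Cheng, Gishboliner and Li.
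\end{abstract}

\section{Introduction}

A discrepancy problem for graphs asks when every edge-coloring of a host graph contains a subgraph of a prescribed kind on which the colors are far from evenly distributed. Such questions go back at least to Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS}. For hosts of large minimum degree they have been answered for Hamilton cycles and perfect matchings with any number of colors \cite{BCJP,FHLT,GKM}, and for $H$-factors with two colors \cite{BCPT,BCG}. This paper treats $H$-factors with any number of colors.

Throughout, $H$ is a graph with at least one edge and $r=\chi(H)$. A \emph{perfect $H$-factor} of $G$ is a family of disjoint copies of $H$ covering $V(G)$. The threshold for its existence is known.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
There are an explicit number $\chi^*(H)\in(r-1,r]$ and a constant $C$ such that every graph $G$ of order $n$ divisible by $|H|$ with $\delta(G)\ge(1-1/\chi^*(H))n+C$ has a perfect $H$-factor. This is best possible up to the value of $C$.
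\end{theorem}

Put $\dex(H)=1-1/\chi^*(H)$. We need only two facts from the definition of $\chi^*$. If every $r$-coloring of $H$ has classes of equal size, then $\chi^*(H)=r$. If $r\ge3$ and some $r$-coloring has two classes whose sizes differ by one, then $\chi^*(H)=(r-1)|H|/(|H|-\sigma)$, where $\sigma$ is the least size of a class in an $r$-coloring.

Let $\delta_q^*(H)$ be the infimum of all $\delta$ with the following property. For every $\eta>0$ there is $\zeta>0$ such that, for all large $n$ divisible by $|H|$, every $q$-edge-colored $n$-vertex graph of minimum degree at least $(\delta+\eta)n$ has a perfect $H$-factor $F$ with at least $e(F)/q+\zeta n$ edges of one color. Clearly $\delta^*_q(H)\ge\dex(H)$.

Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT} found $\delta_2^*(K_r)$, and Brada\v{c}, Christoph and Gishboliner \cite{BCG} found $\delta_2^*(H)$ for every $H$. For $q\ge3$, the earlier results we know of concern cliques. One has $\delta_q^*(K_2)=\frac{q+1}{2q}$ \cite{FHLT,GKM}, and Chan, Cheng, Gishboliner and Li proved the following.

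\begin{theorem}[\cite{CCGL}]\label{thm:CCGL}
Let $r\ge3$ and $\binom r2=aq+b$ with $0\le b<q$. Then $\delta^*_q(K_r)\le\frac r{r+1}$, with equality if $b=0$ or $b\ge q-r$. For $r\ge4$, the threshold is $\frac{r^2+1}{r^2+r+2}$ if $q=\binom{r+1}2+1$, and $1-\frac1r$ for larger $q$. Also $\delta_q^*(K_3)$ is $\frac34,\frac57,\frac{11}{16},\frac23$ for $q\le6$, $q=7$, $q=8$, $q\ge9$ respectively.
\end{theorem}

They asked for the remaining values of $\delta_q^*(K_r)$. We consider all graphs $H$. We identify the colors with the unit vectors of $\mathbb R^q$ and write $\uu=(1/q,\dots,1/q)$.

\begin{definition}[Pattern, potential]
A \emph{pattern} is a finite graph $R$ with a $q$-edge-coloring $f$ and nonnegative vertex weights $w$ of sum $1$. Its minimum degree is $\delta(R)=\min_v w(N(v))$. A \emph{potential} for $H$ is a map $\phi:V(R)\to\mathbb R^q$ such that
\begin{equation}\label{eq:pot}
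\frac1{e(H)}\sum_{xy\in E(H)}f(\pi(x)\pi(y))=\frac1{|H|}\sum_{x\in V(H)}\phi(\pi(x))
\end{equation}
for every homomorphism $\pi:H\to R$. The pattern is \emph{balanced} if it has a potential with $\sum_vw(v)\phi(v)=\uu$.
\end{definition}

\begin{theorem}\label{thm:general}
For every $H$ and $q\ge2$, $\delta_q^*(H)$ is the supremum of $\dex(H)$ and the minimum degrees of all balanced patterns. It can be computed to any given precision.
\end{theorem}

The main work is to evaluate this supremum. As in \cite{BCG}, we divide the result according to the chromatic number.

\begin{theorem}\label{thm:bip}
If $\chi(H)=2$ and $q\ge3$, then
\[
\delta_q^*(H)=\begin{cases}
\frac{q+1}{2q}&\text{if $H$ is regular,}\\
\max\{\dex(H),1/q\}&\text{if $H$ is non-regular and its components have equal average degree,}\\
\dex(H)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

A \emph{$k$-coloring} of $H$ is an ordered partition into independent sets $A_1,\dots,A_k$, possibly empty. We write $a_i=|A_i|/|H|$ and $e_{ij}=e_H(A_i,A_j)/e(H)$. The first notion below is from \cite{BCG}, and the second is close to the structured graphs of that paper.

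\begin{definition}
For $k\geq 4$, $H$ satisfies the \emph{$k$-wise $C_4$-condition} if $e_{12}+e_{34}=e_{13}+e_{24}$ in every $k$-coloring. For $k\ge3$, it is \emph{$k$-linear} with coefficients $\lambda,\mu$ if $e_{ij}=\lambda(a_i+a_j)+\mu$ for every $k$-coloring and all $i\ne j$. It is \emph{Kempe-regular} if, for every $3$-coloring and every component $U$ of $H[A_1\cup A_2]$,
\[
\sum_{x\in U\cap A_1}d_H(x)=\frac{2e(H)}{|H|}\,|U\cap A_1|.
\]
\end{definition}

\begin{theorem}\label{thm:tri}
If $\chi(H)=3$ and $q\ge3$, then $\delta_q^*(H)=\max\{\dex(H),\tau\}$, where $\tau$ is given by the first line that applies:
\[
\tau=\begin{cases}
\delta_q^*(K_3)&\text{if $H$ is regular and satisfies the $4$-wise $C_4$-condition,}\\
\frac{q+1}{2q}&\text{if $H$ is regular,}\\
3/4&\text{if $q=3$ and $H$ satisfies the $4$-wise $C_4$-condition,}\\
2/3&\text{if $q=3$ and $H$ is $3$-linear,}\\
\frac12+\frac1{2q(2q-3)}&\text{if $q\ge4$ and $H$ is Kempe-regular,}\\
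0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

For $r\ge4$, the answer in \cite{BCG} involves a parameter computed by linear programs over the colorings of $K_r$. With more colors a larger family is needed.

\begin{definition}[Windmill]
A \emph{windmill of order $k$} consists of a $(k-2)$-clique, the \emph{hub}, completely joined to one or more disjoint edges, the \emph{blades}. In a \emph{split} windmill, one hub vertex is replaced by pairwise non-adjacent copies $z_\beta$, one for each color $\beta$, and all edges at $z_\beta$ have color $\beta$. Let $\dW(H,q)$ be the maximum of $\dex(H)$ and the minimum degrees of all balanced windmills, split or not, of order $r$ or $r+1$ with at most $q^{2r}$ blades.
\end{definition}

A windmill of minimum degree above $\dex(H)$ has at most one potential, which is rational (see Section~\ref{sec:reg}). Its best weighting is then found by a linear program. So $\dW(H,q)$ is rational and exactly computable.

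Call $H$ \emph{exceptional} if $r\geq4$, $H$ is non-regular, and $H$ is $r$-linear with coefficients satisfying
\[
\lambda\ne0\qquad\text{and}\qquad-\frac{\mu}{\lambda}\in\Big\{0,\frac1{r-1},\frac1{r-2},\frac1{r-3}\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $r=\chi(H)\ge4$ and $q\ge3$. Then $\delta_q^*(H)=\dW(H,q)$ whenever at least one of the following holds:
\begin{enumerate}
\item $H$ is not exceptional;
\item $q=3$ or $r\ge4q$;
\item $\delta_q^*(H)>\frac{3r-5}{3r-2}$.
\end{enumerate}
Moreover, $\delta_q^*(H)=\dex(H)$ if $H$ violates the $r$-wise $C_4$-condition, and for every $H$ if $q\ge2r(r-1)$.
\end{theorem}

Thus the three-color problem is settled for every graph. One would like to have $\delta_q^*=\dW$ with no hypothesis, but this is false.

\begin{proposition}\label{prop:counter}
There is a $5$-chromatic graph $H$ with $\delta_6^*(H)>\dW(H,6)$.
\end{proposition}

For the exceptional graphs not covered by Theorem~\ref{thm:main} we have only Theorem~\ref{thm:general}, and we do not know whether its supremum is attained.

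Cliques are regular, so Theorem~\ref{thm:main} determines all the values left open in \cite{CCGL}. Many of them have a closed form.

\begin{theorem}\label{thm:clique}
Let $r\ge4$ and $\binom r2=aq+b$ with $0<b<q-r$, and put $s=\min\{a+1,(r-1)/b\}$. If $b(q-b)\ge(r-1)q$, then $\delta_q^*(K_r)=1-1/r$. Otherwise
\[
\delta_q^*(K_r)\le1-\frac1r+\frac1r\cdot\frac{s-1+b/q}{(r+1)s-2a-2}<\frac r{r+1},
\]
and the first inequality is an equality if $s$ is an integer.
\end{theorem}

In particular, the sufficient condition for $\delta_q^*(K_r)=\frac r{r+1}$ in Theorem~\ref{thm:CCGL} is also necessary. The first open values are $\delta_8^*(K_5)=\frac{133}{160}$ and $\delta_9^*(K_5)=\frac{149}{180}$. In general more than one blade is needed even for cliques; see Proposition~\ref{prop:blades}.

Sections~\ref{sec:not} and~\ref{sec:over} contain notation and an overview. Section~\ref{sec:gen} proves the structural lemmas, and Section~\ref{sec:reg} proves Theorem~\ref{thm:general}. Section~\ref{sec:pot} describes potentials on cliques, and Section~\ref{sec:low} gives constructions. Sections~\ref{sec:C4}--\ref{sec:nonreg} treat graphs violating the $C_4$-condition, regular graphs and non-regular graphs. The theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:ex} contains examples.

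\section{Notation}\label{sec:not}

For a colored graph $K$, let $f(K)=\sum_{e\in E(K)}f(e)$, and let $f_K(v)$ be the same sum over the edges of $K$ at $v$. A vertex of a clique $K$ is an \emph{$\alpha$-head} of $K$ if all its edges in $K$ have color $\alpha$. For $x\in\mathbb R^q$ and a set $O$ of colors, $x_O$ is the sum of the coordinates of $x$ in $O$. We write $N(S)$ for the common neighborhood of $S$, and $S+uv$ for $S\cup\{u,v\}$.

A vertex \emph{misses} every vertex to which it is not adjacent, including itself. A weighted graph is \emph{$k$-dense} if each vertex misses weight at most $1$ and the total weight $\nu$ exceeds $k-1$. In such a graph $w(N(S))\ge\nu-|S|$, so every smaller clique extends to a $k$-clique.

A \emph{replacement} passes from a $k$-clique $T+u$ to a $k$-clique $T+u'$. A \emph{$k$-component} is a class of $k$-cliques connected by replacements. A colored graph with vertex labels is \emph{rigid} if every replacement preserves all colors and labels. In a rigid graph every $K_{k+1}$ is monochromatic.

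\section{Proof Overview}\label{sec:over}

The proofs in \cite{BCPT,BCG,CCGL} look for \emph{templates}: colored graphs with a blowup that has two $H$-factors with different color counts. We use the dual notion. By linear algebra, a reduced graph which is not a template has a potential, and this leads to Theorem~\ref{thm:general}.

Now take a balanced pattern with $1-\frac1{k-1}<\delta(R)\le1-\frac1k$. On a $k$-clique the potential is an explicit linear function of the coloring, so overlapping cliques must be colored similarly. Any two $k$-components share $k-2$ vertices. The key step, Lemma~\ref{lem:windmill}, shows that under an algebraic hypothesis one colored $(k-2)$-clique serves for all components, and that the weights can then be moved onto a windmill with no loss in minimum degree. The exceptional graphs are those for which we cannot guarantee this hypothesis. For regular $H$ replacements may change colors, and we sometimes apply the lemma inside a neighborhood instead.

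\section{General Lemmas}\label{sec:gen}

In this section $k\ge3$. The double counting in the first lemma is standard; compare \cite[Lemma 6.1]{Hng}.

\begin{lemma}\label{lem:share}
Let $R$ be $k$-dense.
\begin{enumerate}
\item Let $K$ be a $k$-clique and $J\subsetneq K$. Apart from a set of weight less than $1$, every $z\in N(J)$ lies together with $J$ in a clique of the $k$-component of $K$, and misses exactly one vertex of $K$ if $R$ is $K_{k+1}$-free.
\item Any two $k$-components contain cliques with at least $k-2$ common vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $K$ to a maximal clique $Q$, of size $\ell$. A vertex of $N(J)$ with at least $k-1$ neighbors in $Q$ is as required. Let $X$ consist of the other vertices of $N(J)$. Each vertex of $N(J)$ misses a vertex of $Q\setminus J$, and each vertex of $X$ misses at least $\ell-k+2$. Hence $(\nu-|J|)+(\ell-k+1)w(X)\le\ell-|J|$, so $w(X)<1$.

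For (ii), suppose that cliques from the two components share a set $J$ with $|J|\le k-3$. Then $w(N(J))>2$, so by (i) we can enlarge $J$ by one vertex.
\end{proof}

Let $R$ be colored and vertex-labeled; copies and isomorphisms are to preserve colors and labels. A colored and labeled windmill is \emph{linked} to $R$ if the following two conditions hold. First, the hub together with any one blade has a copy in $R$. Second, if we join two blades whenever the hub together with both has a copy in $R$, then the resulting graph on the blades is connected.

\begin{lemma}\label{lem:linked}
If the labels of $R$ form a potential and $W$ is linked to $R$, then the labels of $W$ form a potential.
\end{lemma}
\begin{proof}
Let $\pi:H\to W$ be a homomorphism and $X$ the preimage of the hub. Each component $U$ of $H-X$ is mapped into one blade. Moving $U$ to another blade changes the difference between the two sides of \eqref{eq:pot} by an amount which does not depend on the images of the other components. If the two blades are joined, this amount is zero, since we may compute it with all components on these two blades, and hence inside $R$. Such moves bring all components onto one blade, where \eqref{eq:pot} holds.
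\end{proof}

\begin{lemma}[Windmill lemma]\label{lem:windmill}
Let $R$ be $k$-dense, $K_{k+1}$-free and rigid, with labels $\phi$. Assume that
\begin{itemize}
\item[$(*)$] whenever $S+uv$ and $S'+u'v'$ are $k$-cliques and $S$ is isomorphic to $S'$, the multisets $\{\phi(u),\phi(v)\}$ and $\{\phi(u'),\phi(v')\}$ are equal or disjoint.
\end{itemize}
Then there is a weighted windmill of order $k$, linked to $R$, in which every vertex misses weight at most $1$, every label has the same total weight as in $R$, and no two blades share a label.
\end{lemma}
\begin{proof}
The \emph{type} of a $k$-clique is its multiset of labels. It is constant on each $k$-component.

\emph{Step 1: the windmill.} If there is only one type, take any $k$-clique $S+uv$, with hub $S$. Otherwise Lemma~\ref{lem:share} gives cliques $K=S+uv$ and $K'=S+u'v'$ of different types. By $(*)$, the edges $uv$ and $u'v'$ share no label. Let $K''$ be any $k$-clique. We claim that $R$ contains a copy of $K$ or $K'$ in which the copy of $S$ also lies in a copy of $K''$. By rigidity we may freely apply replacements to the three cliques. Say that a vertex \emph{fits} a clique if it misses exactly one of its vertices.

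Let $J\subseteq S\cap K''$, starting with $J=\emptyset$. If $|J|\le k-4$, then $w(N(J))>3$, so by Lemma~\ref{lem:share} some $z\in N(J)$ fits all three cliques. If $z\in N(S)$, its label would occur on both $uv$ and $u'v'$. So $z$ replaces the same vertex of $S$ in $K$ and $K'$. Make the three replacements and add $z$ to $J$. Eventually $S=J+x$ and $J\subseteq K''$.

Now $w(N(J))>2$, so some $z\in N(J)$ fits $K$ and $K''$. If it replaces $x$ in $K$, the claim follows. Otherwise it replaces $u$, say, and after the two replacements we have $J+u\subseteq K''$. Next take $z'\in N(J)$ fitting $K'$ and $K''$. Again we are done if it replaces $x$. Otherwise $z'\in N(S)$ and its label occurs on $u'v'$. If $z'$ is adjacent to $u$, it replaces $v$ in $K$; if not, it replaces $u$ in $K''$. In both cases its label occurs on $uv$, a contradiction. This proves the claim.

Start with hub $S$ and blades $uv$ and $u'v'$, and add one blade for each further type, colored and labeled as the claim provides. This windmill is linked to $R$, and by $(*)$ its blades share no labels. Every $k$-clique of $R$ has the type of the hub together with some blade.

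\emph{Step 2: the weights.} For a label $\ell$, let $s_\ell$ be its multiplicity on the hub and let $s_\ell+\xi_\ell$ be its total weight in $R$. If $\ell$ is on no blade, then the $s_\ell$ vertices labeled $\ell$ in a $k$-clique form a maximal clique among the vertices with this label, so $\xi_\ell\le0$. Let $\Lambda$ be the set of blade labels and $B=\sum_{\ell\in\Lambda}\xi_\ell$. Then $B\ge\nu-(k-2)>1$.

Fix a blade with labels $\ell,\ell'$ and a clique $K\subseteq R$ of the corresponding type. Note that a clique with more than $s_\ell$ vertices labeled $\ell$ extends only to $k$-cliques of this type.

If $\ell\ne\ell'$, it follows that the vertices of $K$ with labels in $\Lambda\setminus\{\ell'\}$ form a maximal clique among all vertices with such labels. Every such vertex misses one of them, so
\begin{equation}\label{eq:w1}
B-\xi_{\ell'}\le1,\qquad\text{and symmetrically}\qquad B-\xi_\ell\le1.
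\end{equation}

If $\ell=\ell'$, let $K_1$ be the part of $K$ labeled in $\Lambda$ and $K_2$ the part labeled in $\Lambda\setminus\{\ell\}$. Every vertex labeled in $\Lambda$ misses a vertex of $K_1$. The vertices of $N(K_2)$ labeled in $\Lambda\setminus\{\ell\}$ have weight at least $B-\xi_\ell$. Each of them misses at least two vertices of $K_1$, as otherwise one clique would exceed the hub multiplicities of labels from two different blades. Counting gives $B+(B-\xi_\ell)\le2$, that is,
\begin{equation}\label{eq:w2}
B-\xi_\ell/2\le1.
\end{equation}

As $B>1$, these inequalities show that $\xi_\ell>0$ for all $\ell\in\Lambda$. Give a hub vertex labeled $\ell$ weight $1$ if $\ell\in\Lambda$, and weight $1+\xi_\ell/s_\ell\le 1$ otherwise. Share the weight $\xi_\ell$ equally among the blade vertices labeled $\ell$. A hub vertex misses only itself. A blade vertex misses $B$ minus the weight of its partner, which is at most $1$ by \eqref{eq:w1} and \eqref{eq:w2}.
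\end{proof}

\section{Regularity and its application}\label{sec:reg}

We use the multicolor degree form of the regularity lemma and the embedding lemma; see \cite{KS}. The former says that for every $\varepsilon>0$ there is $L$ such that, for every $d>0$, every large $q$-edge-colored $n$-vertex graph $G$ has a partition $V_0,\dots,V_\ell$ and a spanning subgraph $G'$ with the following properties. We have $\ell\le L$, $|V_0|\le\varepsilon n$ and $\delta(G')\ge\delta(G)-(qd+\varepsilon)n$. The clusters $V_1,\dots,V_\ell$ have equal size and are independent in $G'$. Between two clusters, each color of $G'$ is empty or $\varepsilon$-regular of density at least $d$.

The reduced multigraph $M$ has an edge of color $\alpha$ between two clusters when $G'$ does. The embedding lemma gives $c=c(d,\Delta)>0$ such that, if $\varepsilon<c$, then $G'$ contains every colored graph with maximum degree at most $\Delta$ and at most $c|V_1|$ vertices which has a color-preserving homomorphism to $M$. (The usual vertex-by-vertex proof is not affected by the colors.)

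Let $k_0\in\{r,r+1\}$ be least such that $H$ has a $k_0$-coloring with unequal classes. Then $\dex(H)\ge1-1/(k_0-1)$, so in a pattern with $\delta(R)>\dex(H)$ every vertex lies in a $k_0$-clique. The permutations of a non-constant vector $(a_1,\dots,a_{k_0})$ of sum $1$ span $\mathbb R^{k_0}$. So \eqref{eq:pot} determines $\phi$ on this clique as a rational linear function of its edge colors. Hence the potential is unique and takes values in a finite set $\Phi=\Phi(H,q)$. If $R$ is balanced, it also follows that all $q$ colors occur in $R$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Blow up a balanced pattern to $n$ vertices, with $w(v)n+O(1)$ copies of $v$. Summing \eqref{eq:pot} shows that every perfect $H$-factor $F$ has $f(F)=e(F)\uu+O(1)$. This gives the lower bound.

Conversely, let $\dex(H)<\delta<\delta+5\eta<\delta_q^*(H)$. We find a balanced pattern of minimum degree at least $\delta$. Put $d=\eta/q$ and take $\zeta\ll1/L,\varepsilon$ with $\varepsilon\ll d$. There are arbitrarily large colored graphs $G$, of order $n$ divisible by $|H|$, with $\delta(G)\ge(\delta+5\eta)n$, in which every perfect $H$-factor $F$ has $e(F)/q\pm q\zeta n$ edges of each color. Apply the regularity lemma to such a graph.

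A homomorphism $\pi:H\to M$, including a choice among parallel edges, has a vector $x_\pi\in\mathbb Z^\ell$ of vertex counts and a vector $y_\pi\in\mathbb Z^q$ of color counts. We claim that some linear map sends every $x_\pi$ to $y_\pi$. The argument is the template argument of \cite{BCPT,BCG}. If the claim fails, there are integers $c_\pi$ with $\sum c_\pi x_\pi=0$ and $\sum c_\pi y_\pi\ne0$. The positive and negative terms give two colored $H$-factors on one vertex set $X$, with a common homomorphism to $M$ and different color counts. Here $|X|$ is bounded in terms of $H,q,L$.

Identify $X$ with a cyclic group. On $X\times X$, place the first factor on each set $\{(x,i):x\in X\}$ and the second on each set $\{(x,x+i):x\in X\}$. The two resulting factors are edge-disjoint. Their union has maximum degree at most $2\Delta(H)$ and maps to $M$ via the first coordinate. Embed $c'n$ disjoint copies of it using at most $\eta n$ vertices, where $c'>0$ does not depend on $\zeta$, and tile the rest of $G$ by Theorem~\ref{thm:KO}. We obtain two perfect $H$-factors whose counts in some color differ by at least $c'n>2q\zeta n$, a contradiction.

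Keep one edge from each parallel class of $M$. By the claim, the resulting graph $R$ has a potential $\phi$. Take a perfect $H$-factor of $G'$, discard the copies meeting $V_0$, and weight each cluster by its share of the remaining vertices. Then $\delta(R)\ge\delta+\eta$, and $\sum w(v)\phi(v)=\uu+O(\varepsilon)$ by \eqref{eq:pot}.

Let $p^\varepsilon$ be the distribution of $\phi$ on $\Phi$ under $w$. Along a sequence $\varepsilon\to0$ it converges to a distribution $p$ with mean $\uu$. For small $\varepsilon$, rescale the weights on each level set of $\phi$ so that the distribution becomes $p$. This changes degrees by $o(1)$ and gives the required pattern.

For the last assertion, sample $m$ vertices from each level set of positive weight in a balanced pattern with $\delta(R)>\dex(H)$, according to $w$, and share the weight of the level set equally among them. The sample is balanced. By Hoeffding's inequality, with positive probability its minimum degree is at least $\delta(R)-O(\sqrt{\log m/m})$. So it suffices to solve one linear program for each colored graph on at most $m|\Phi|$ vertices with a $\Phi$-valued potential.
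\end{proof}

\paragraph{The general setup.} In all upper bound proofs, $q\ge3$ and $R$ is a balanced pattern with potential $\phi$ and $\delta=\delta(R)>\dex(H)$. We use $\phi$ as the labeling. Define $k$ by
\[
1-\frac1{k-1}<\delta\le1-\frac1k .
\]
Then $k\ge k_0$, so $H$ has a $k$-coloring with unequal classes. Multiplying the weights by $\nu=1/(1-\delta)$ makes $R$ $k$-dense; we say that $R$ is then \emph{rescaled}. We assume $k\ge3$ except in the proof of Theorem~\ref{thm:bip}. In particular $R$ is connected.

\section{Potentials on cliques}\label{sec:pot}

For a $k$-coloring of $H$ put $e_i=\sum_{j\ne i}e_{ij}$. Symmetric quantities $x_{ij}$ satisfy $x_{ij}+x_{lm}=x_{il}+x_{jm}$ for all distinct indices if and only if $x_{ij}=g_i+g_j$ for some $g$; take $g_i=(x_{ij}+x_{il}-x_{jl})/2$. So if $k=3$ or the $k$-wise $C_4$-condition holds, then
\begin{equation}\label{eq:eij}
(k-2)e_{ij}=e_i+e_j-\tfrac2{k-1}.
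\end{equation}

\begin{lemma}\label{lem:local}
There are $\lambda,\mu$ with $2\lambda+k\mu=\frac2{k-1}$ such that, for every $k$-clique $K$ of $R$ and $v\in K$,
\begin{equation}\label{eq:local}
\phi(v)=\lambda f_K(v)+\mu f(K).
\end{equation}
Moreover, writing $\kappa=-\mu/\lambda$ when $\lambda\ne0$, the following hold.
\begin{enumerate}
\item If $H$ is regular, then $\lambda=\frac2{k-2}$ and $\kappa=\frac1{k-1}$.
\item If $\phi$ is not constant, then $\lambda\ne0$, and $k=r$ unless $H$ is regular. If in addition $k=3$ or the $k$-wise $C_4$-condition holds, then $H$ is $k$-linear with coefficients $\lambda,\mu$.
\item If $\phi$ is constant, then $f(K)=\binom k2\uu$. Also, $f_K(v)$ does not depend on $v$, unless $e_i=2/k$ for all $k$-colorings and all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a $k$-coloring. Averaging \eqref{eq:pot} over all bijections from its classes to $K$ gives
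\begin{equation}\label{eq:sum}
\sum_{v\in K}\phi(v)=\tfrac2{k-1}f(K).
\end{equation}
Now average over the bijections sending $A_i$ to $u$, do the same for $v$, and subtract. This gives
\begin{equation}\label{eq:diff}
(k-2)(ka_i-1)\big(\phi(u)-\phi(v)\big)=(ke_i-2)\big(f_K(u)-f_K(v)\big).
\end{equation}
Choose a coloring and an $i$ with $a_i\ne1/k$, and put $\lambda=\frac{ke_i-2}{(k-2)(ka_i-1)}$. Then \eqref{eq:local} follows. If $H$ is regular then $e_i=2a_i$, giving (i). Item (iii) is immediate from \eqref{eq:sum} and \eqref{eq:diff}.

In (ii), some clique has vertices with $\phi(u)\ne\phi(v)$. So $\lambda\ne0$, and \eqref{eq:diff} gives $e_i=(k-2)\lambda a_i+c$ for all colorings and all $i$, with $c$ fixed. Linearity follows from \eqref{eq:eij}. If $k>r$, any single vertex can be a color class, so all degrees in $H$ are equal.
\end{proof}

Conversely, if $H$ is $k$-linear, then \eqref{eq:local} defines a potential on every colored $K_k$, by direct substitution.

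\begin{lemma}\label{lem:moves}
Suppose $\lambda\ne0$.
\begin{enumerate}
\item A replacement either preserves colors and labels, or replaces a head by a head of another color. If $H$ is non-regular, then $R$ is rigid.
\item Let $K=S+uv$ and $K'=S'+u'v'$ be $k$-cliques, with $S$ and $S'$ identified by an isomorphism. Put $\Gamma=f(uv)-f(u'v')$. Then $\Delta=f(xu)+f(xv)-f(xu')-f(xv')$ is the same for all $x\in S$, and
\begin{equation}\label{eq:move}
f(K)-f(K')=(k-2)\Delta+\Gamma,\qquad(1-(k-2)\kappa)\Delta=\kappa\Gamma.
\end{equation}
\item If $\kappa=\frac1{k-1}$ in (ii), then $\Delta=\Gamma$. If also $\Gamma\ne0$, then every $x\in S$ sends an edge of color $f(uv)$ to $\{u,v\}$ and an edge of color $f(u'v')$ to $\{u',v'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compare \eqref{eq:local} at $x\in T$ for cliques $T+u$ and $T+u'$. It shows that $D=f(xu)-f(xu')$ does not depend on $x$. If $D\ne0$, this determines both colors, so $u$ and $u'$ are heads. For any vertex $p$ of $H$, map $H$ to $T+u$ with $p\mapsto u$, and then move $p$ alone to $u'$. By \eqref{eq:pot}, $d_H(p)D/e(H)=(\phi(u)-\phi(u'))/|H|$. So $D=0$ if $H$ is non-regular.

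In (ii), comparing \eqref{eq:local} at $x$ gives $\Delta=\kappa(f(K)-f(K'))$. The remaining statements follow.
\end{proof}

\begin{lemma}\label{lem:additive}
If $\delta>1/2$ and $2f(uv)=\phi(u)+\phi(v)$ on all edges of $R$, then $\phi$ is integral and constant modulo $2$, and $\delta\le\frac{q+1}{2q}$.
\end{lemma}
\begin{proof}
Every vertex $v$ lies in a triangle $vxy$, and $\phi(v)=f(vx)+f(vy)-f(xy)$. Adjacent vertices have congruent labels, and $R$ is connected. The coordinates of $\phi(v)$ sum to $1$, so there is a color $\beta$ with $\phi_\beta=\pm1$ everywhere. The vertices with $\phi_\beta=-1$ are independent, so they have weight at most $1-\delta$. Hence $1/q\ge2\delta-1$.
\end{proof}

\section{Lower bounds}\label{sec:low}

We begin with regular $H$. As in \cite{FHLT,GKM}, take an independent set with $q-1$ parts of size $n/(2q)$, and join the $i$th part in color $i$ to a clique of color $q$ on the remaining vertices. Every regular spanning subgraph uses all colors equally, so
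\begin{equation}\label{eq:reglow}
\delta_q^*(H)\ge\tfrac{q+1}{2q}\qquad\text{for regular $H$.}
\end{equation}

Suppose that $H$ is regular and that all edges at a vertex $z$ of a pattern have color $\alpha$. If we split $z$ into copies $z_\beta$, then a potential extends by
\begin{equation}\label{eq:split}
\phi(z_\beta)=\phi(z)+2(\beta-\alpha),
\end{equation}
since moving one vertex of $H$ from $z$ to $z_\beta$ changes both sides of \eqref{eq:pot} by $2(\beta-\alpha)/|H|$. The next lemma extends constructions of \cite{BCPT,CCGL} to arbitrary part sizes.

\begin{lemma}\label{lem:pack}
Let $H$ be regular and satisfy the $(t+1)$-wise $C_4$-condition, where $t\ge\max\{3,r-1\}$. Let $y_0,\dots,y_t\ge y\ge0$ have sum $1$. Give the edge $ij$ the \emph{size} $1-y_i-y_j$. If the edges on $\{1,\dots,t\}$ can be colored so that each color has total size at most $\binom t2/q$, then there is a balanced split windmill of order $t+1$ with one blade and minimum degree at least $1-(1-y)/t$.
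\end{lemma}
\begin{proof}
By \eqref{eq:eij} and $e_i=2a_i$, the graph $H$ is $(t+1)$-linear, and every colored clique $K$ on $\{0,\dots,t\}$ has the potential
\begin{equation}\label{eq:regpot}
\tbinom t2\phi(v)=tf_K(v)-f(K).
\end{equation}
With weights $w(i)=(1-y_i)/t$ we get
\begin{equation}\label{eq:size}
\tbinom t2\sum_iw(i)\phi(i)=\sum_{i<j}(1-y_i-y_j)f(ij).
\end{equation}
The sizes sum to $\binom t2$. Splitting vertex $0$ lets us divide the total size of its edges among the colors in any proportion, so we can bring every color up to $\binom t2/q$.
\end{proof}

\begin{lemma}\label{lem:exclow}
If $H$ is exceptional, and $q=3$ or $r\ge4q$, then $\delta_q^*(H)>\frac{3r-5}{3r-2}$.
\end{lemma}
\begin{proof}
If $q\mid\binom r2$, use an evenly colored $K_r$ with equal weights. Otherwise choose $m\equiv\binom r2$ and $p\equiv r-1\pmod q$ with $0<m<q$ and $3m<p\le3m+q$. Fix a vertex $v$ of $K_r$. Color $K_r$ so that, compared with each other color, the first color has $m$ more edges in total and $p$ more edges at $v$. This is possible whenever $p\le r-1$ and $r\ge2q$. For $q=3$ we have $r\equiv2\pmod3$ and $(m,p)=(1,4)$, so the only case not covered is $(r,q)=(5,3)$. There the first color is the star at $v$.

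Give $v$ weight $\theta$ and the other vertices weight $1$, and let $\nu=r-1+\theta$ and $\kappa=-\mu/\lambda$. By \eqref{eq:local}, an edge $xy$ contributes $\lambda(w(x)+w(y)-\kappa\nu)f(xy)$ to $\sum w\phi$. So the normalized pattern is balanced if
\[
p(1-\theta)=m(2-\kappa\nu).
\]
If $\kappa\le2/r$, the left side is larger at $\theta=1/3$ and not larger at $\theta=1$. Hence there is a solution in $(1/3,1]$, and the minimum degree is $1-1/\nu>\frac{3r-5}{3r-2}$. The only other case is $r=5$, $q=3$, $\kappa=1/2$. There $\theta=8/7$ and the minimum degree is $7/9>10/13$.
\end{proof}

\section{Violating the $C_4$-condition}\label{sec:C4}

\begin{lemma}\label{lem:C4}
In the general setup, if $k\ge4$, then $H$ satisfies the $k$-wise $C_4$-condition and $k\le r+1$.
\end{lemma}
\begin{proof}
Suppose that a $k$-coloring violates the condition, and map its classes to the vertices $1,\dots,k$ of a clique $K$. Following \cite{BCG}, add \eqref{eq:pot} for this map and for its composition with $(14)(23)$, and subtract it for the compositions with $(14)$ and with $(23)$. This gives
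\[
(e_{12}+e_{34}-e_{13}-e_{24})\big(f(12)+f(34)-f(13)-f(24)\big)=0.
\]
The order of the vertices was arbitrary, so $f(uv)=g(u)+g(v)$ on $K$ for some $g$.

If $g(u)\ne g(u')$, then $f(ux)-f(u'x)$ is a fixed non-zero vector, so $g$ is constant on $K\setminus\{u,u'\}$. As $k\ge4$, it follows that $g$ is constant on all but one vertex. So $K$ has at most two colors.

Substituting in \eqref{eq:local}, for $u,v\in K$ we get
\[
\phi(u)+\phi(v)=(k-2)\lambda f(uv)+2\Big(\frac{\lambda}{k-1}+\mu\Big)f(K).
\]
If the last coefficient vanishes, then $(k-2)\lambda=2$. Lemma~\ref{lem:additive} then gives $\delta\le2/3$, contrary to $k\ge4$. Otherwise cliques sharing an edge have the same $f(K)$. By Lemma~\ref{lem:share} all $k$-cliques do, so $R$ has only two colors, again a contradiction.

Finally, if $k\ge r+2$, a coloring with two empty classes violates the condition.
\end{proof}

\section{Regular $H$}\label{sec:regular}

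\begin{lemma}\label{lem:regular}
Let $H$ be regular, $k\ge4$ and $t=k-1$. Then $R$ is also balanced for $K_t$. Moreover, there is a windmill of order $k$, possibly split, with at most $q^{2k-3}$ blades, which is balanced for $H$ and has minimum degree at least $\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}, \eqref{eq:regpot} holds on every $k$-clique $K$. Summing it over $K-v$ gives $\binom t2\sum_{u\in K-v}\phi(u)=tf(K-v)$. So $\phi$ is a potential for $K_t$.

If $q\le k$, there is a multiple of $q$ between $\binom t2$ and $\binom k2$. So $K_t$ has a coloring with at most $\binom k2/q$ edges of each color, and Lemma~\ref{lem:pack} with all $y_i=1/k$ gives minimum degree $1-1/k$. Assume now that $q>k$, and rescale $R$. In the windmills below, the labels of a blade are determined by its at most $2k-3$ edge colors, which gives the bound on the number of blades.

\emph{Step 1: cliques with heads.} In this step suppose that some $k$-clique $K_0$ has a head $v_0$, and put $F=f(K_0-v_0)$. Call a $k$-clique $K$ \emph{good} if $f(K)=F+t\alpha_K$ for a color $\alpha_K$ that appears at every vertex of $K$. Any head of a good clique has color $\alpha_K$. By Lemma~\ref{lem:moves}(i), replacements preserve being good and having a head.

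We claim that all $k$-cliques are good. By Lemma~\ref{lem:share}, it is enough to show that $K'=S+u'v'$ is good when $K=S+uv$ is good and has a head. Use Lemma~\ref{lem:moves}(iii), which gives $f(K)-f(K')=t\Gamma$. If $\Gamma\ne0$, then $f(uv)$ appears at every vertex of $K$, including the head, so $f(uv)=\alpha_K$. Then $K'$ is good with $\alpha_{K'}=f(u'v')$. If $\Gamma=0$, then every $x\in S$ has $f_K(x)=f_{K'}(x)$. Either the head is in $S$ and remains a head, or $f(u'v')=f(uv)=\alpha_K$. In both cases $K'$ is good. This proves the claim.

Define $\psi=\big(\binom t2\phi+F\big)/t$. For every $k$-clique $K$ containing $v$,
\[
\psi(v)=f_K(v)-\alpha_K,\qquad f(K-v)=F+(t-1)\alpha_K-\psi(v).
\]
So $\psi(v)$ is nonnegative with coordinate sum $t-1$, and every $t$-clique has at least $F_O-(t-1)$ edges with colors in a given set $O$. Large blowups of $R$ have perfect $K_t$-factors, and these use the colors asymptotically equally. Hence
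\begin{equation}\label{eq:FO}
F_O\le t-1+|O|\tbinom t2/q<(1+|O|/2)(t-1)\qquad\text{for }O\ne\emptyset.
\end{equation}
A monochromatic $k$-clique would give $F_\beta=\binom t2\ge\frac32(t-1)$ for some $\beta$. So $R$ has no monochromatic $k$-clique. This last conclusion is trivially true if there are no heads.

\emph{Step 2: all heads, if any, have the same color.} Then $R$ is rigid, and hence $K_{k+1}$-free. We check $(*)$, in the notation of Lemma~\ref{lem:moves}. Suppose $\phi(u)=\phi(u')$. By \eqref{eq:regpot}, $f_K(u)-f_{K'}(u')=\Gamma$. The differences at $u$ and $v$ sum to $(k-2)\Delta+2\Gamma=k\Gamma$, so $f_K(v)-f_{K'}(v')=t\Gamma$. If $\Gamma\ne0$, then $v$ and $v'$ are heads of different colors. Thus $\Gamma=0$ and $\phi(v)=\phi(v')$. Lemmas~\ref{lem:windmill} and~\ref{lem:linked} now give the windmill.

\emph{Step 3: there are heads of two colors.} By \eqref{eq:FO}, one of these colors, $\alpha$, has $F_\alpha<t-1$. Let $z$ be an $\alpha$-head of some clique, so that $\psi(z)=(t-1)\alpha$. Every $k$-clique $K$ containing $z$ then has at least $t-1>F_\alpha$ edges of color $\alpha$, which forces $\alpha_K=\alpha$. So all edges at $z$ have color $\alpha$, and $f(K)$ is the same for all such $K$.

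The graph $R[N(z)]$ is $t$-dense. Since $f(K)$ is fixed, it is rigid with respect to $t$-cliques, and it satisfies $(*)$ by \eqref{eq:sum}. It is $K_{t+1}$-free because $R$ has no monochromatic $k$-clique. Apply Lemma~\ref{lem:windmill} to it with $t$ in place of $k$, and add $z$ to the hub. The result is linked to $R$, so its labels form a potential.

Split $z$. By \eqref{eq:split}, $\psi(z_\beta)=(t-1)\beta$. Give $z_\beta$ the nonnegative weight
\[
\frac1{t-1}\sum_{v\notin N(z)}w(v)\psi_\beta(v).
\]
These weights sum to the weight missed by $z$ in $R$, which is at most $1$. The total weight and $\sum w\psi$ are the same as in $R$. So this split windmill is balanced and has minimum degree at least $\delta$.
\end{proof}

\section{Non-regular $H$}\label{sec:nonreg}

In this section $H$ is non-regular and $\phi$ is not constant. By Lemmas~\ref{lem:local}, \ref{lem:moves} and~\ref{lem:C4}, we have $k=r$, the graph $H$ is $r$-linear with $\lambda\ne0$, and $R$ is rigid.

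\begin{lemma}\label{lem:few}
If $k\ge4$, then $q<4\binom k2$. If also $\kappa\ne\frac1{k-2}$ or $\nu>k-\frac23$, then $R$ is $K_{k+1}$-free.
\end{lemma}
\begin{proof}
Rescale $R$. Fix a $k$-clique $Q$, let $O$ be the set of colors absent from $Q$, and put $h=\phi_O$. Then $\sum wh=\nu|O|/q$. The function $h$ vanishes on the $k$-component of $Q$. So by Lemma~\ref{lem:share}(i) it is non-zero only on a set of weight less than $1$.

By Lemma~\ref{lem:share}(ii), every value of $h$ occurs on a clique $S+uv$ with $S$ inside a copy of $Q$. Let $m$ be the number of edges of $S+uv$ with colors in $O$; we may assume $m>0$. If $x\in S$ meets $j$ of them, then $\lambda j+\mu m=h(x)=0$. So $j$ does not depend on $x$, and $m=j(k-2)+i$, where $i\in\{0,1\}$ records the edge $uv$. From $2\lambda+k\mu=\frac2{k-1}$ we get
\[
\lambda\big(j(k-4)+2i\big)=\frac{2m}{k-1}.
\]
In particular $i=0$ requires $k\ge5$. If $u$ meets $d$ of these edges, then $h(u)=\lambda(d-j)$. This gives the following bounds.
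\[
\begin{array}{c|ccccc}
(j,i)&(0,1)&(1,1)&(2,1)&(2,0)&(1,0)\\\hline
h\le&\frac1{k-1}&2&\frac{2k-3}{k-1}&\frac{2k-4}{k-1}&2+\frac4{(k-1)(k-4)}
\end{array}
\]
So $h\le2$, except that only $h\le3$ is guaranteed when $k\ge5$ and $\kappa=\frac1{k-2}$. As $\nu>k-1$, in all cases $|O|/q<3/4$. Since $q-|O|\le\binom k2$, the first assertion follows.

If $R$ contains $K_{k+1}$, we can take $Q$ monochromatic, so $|O|/q\ge2/3$. By the above this forces $k=5$, $\kappa=1/3$ and $h(u)>2$ for some clique $S+uv$ as above. Then $\lambda=3/2$, $h(u)=3$ and $h(v)=-3/2$. By rigidity $h<0$ on $N(S+u)$, which has weight at least $\nu-4$. If $\nu>13/3$, then $h>0$ only on weight less than $2/3$. So $\sum wh<2<2\nu/3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nonreg}
Let $k\ge4$. If $H$ is not exceptional or $\delta>\frac{3k-5}{3k-2}$, then there is a balanced windmill of order $k$ with at most $q^{2k-3}$ blades and minimum degree at least $\delta$.
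\end{lemma}
\begin{proof}
Rescale $R$. The inequality on $\delta$ says that $\nu>k-2/3$. So in both cases $R$ is $K_{k+1}$-free by Lemma~\ref{lem:few}. By Lemmas~\ref{lem:windmill} and~\ref{lem:linked}, it suffices to verify $(*)$.

Suppose $\nu>k-2/3$. If $S+uv$ and $S+u'v'$ were in different $k$-components, each vertex of $N(S)$ would miss at least three of $u,v,u',v'$. This would give $\nu-k+2\le w(N(S))\le4/3$. So there is only one $k$-component, and $(*)$ holds.

Suppose $H$ is not exceptional. By \eqref{eq:move}, $\Delta=c\Gamma$ with $c=\kappa/(1-(k-2)\kappa)$, and $c\notin\{0,1,-1\}$. If $\Gamma=0$, then $f(K)=f(K')$. So $\phi(u)+\phi(v)=\phi(u')+\phi(v')$ by \eqref{eq:sum}, and $(*)$ holds. If $\Gamma\ne0$, then $c=\pm2$, as $\Delta$ has integer entries in $[-2,2]$. Hence $f(xu)=f(xv)$ and $f(xu')=f(xv')$ for all $x\in S$. So $\phi(u)=\phi(v)$ and $\phi(u')=\phi(v')$, and $(*)$ holds again.
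\end{proof}

For $k=3$ we need one particular windmill $W_q$. Fix a color $\beta$. Take a hub $z$ and a blade $b_\alpha c_\alpha$ for each $\alpha\ne\beta$. Color $zb_\alpha$ with $\beta$ and both edges at $c_\alpha$ with $\alpha$. Label $c_\alpha$ by $2\alpha-\beta$ and all other vertices by $\beta$. Each edge color is the average of the labels of its ends. So \eqref{eq:pot} says that $d_H-2e(H)/|H|$ sums to zero on each set $\pi^{-1}(c_\alpha)$. A homomorphism to $W_q$ is a $3$-coloring together with an assignment of the components of $H[A_1\cup A_2]$ to blades. Thus \emph{these labels form a potential if and only if $H$ is Kempe-regular}.

\begin{lemma}\label{lem:three}
If $k=3$ and $q\ge4$, then $H$ is Kempe-regular and $\delta\le\frac12+\frac1{2q(2q-3)}$.
\end{lemma}
\begin{proof}
Here the weights sum to $1$. All colors occur in $R$. So by Lemma~\ref{lem:share} and rigidity, two triangles with a common vertex $x$ have different sets of colors. Apply \eqref{eq:move} to them. If $\kappa\notin\{0,1\}$, then $\Gamma\ne0$ and $\Delta=c\Gamma$ with $c=\frac\kappa{1-\kappa}\in\{\pm1,\pm2\}$. No $\kappa$ gives $c=-1$. The value $c=2$ contradicts $2\lambda+3\mu=1$, and $c=-2$ makes the color sets equal. So $\kappa\in\{0,1,\frac12\}$.

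\emph{Case $\kappa=0$.} Here $2\phi(v)=f_K(v)$ for every triangle $K$ at $v$. Since $R$ is connected and not monochromatic, some triangle $T$ is not monochromatic, and so lies in no $K_4$. Let $I$ be its set of colors. A vertex with $j\le2$ neighbors in $T$ has $2\phi_I\ge j$: for $j=2$ by rigidity, and for $j=1$ because all edges meeting $T$ have colors in $I$. So $3\delta\le2|I|/q\le3/2$, a contradiction.

\emph{Case $\kappa=1$.} Here $\phi(v)$ is the color opposite $v$ in any triangle, so each label has weight $1/q$. By rigidity $R[N(x)]$ is disconnected. The ends of an edge in its lightest component both miss the other components, whose weight is at least $\delta/2$. So their common neighborhood has weight at least $2\delta-1+\delta/2>1/4$. But it carries a single label, a contradiction.

\emph{Case $\kappa=1/2$.} Here $\phi(v)=2f_K(v)-f(K)$, and Lemma~\ref{lem:additive} applies. So $f(K)$ is the same modulo $2$ for all triangles. As $q\ge4$, no triangle has three colors, and for a fixed $\beta$ every triangle has colors $\beta,\alpha,\alpha$ for some $\alpha$. The labels are therefore $\beta$ and $2\alpha-\beta$ for $\alpha\ne\beta$. Each of the latter has weight $\frac1{2q}$, so the set $X$ labeled $\beta$ has weight $\frac12+\frac1{2q}$. The complement of $X$ is independent.

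For each $\alpha\ne\beta$ pick a vertex $c_\alpha$ labeled $2\alpha-\beta$. It misses weight less than $\frac1{2q}$ in $X$, so some $z\in X$ is adjacent to all the $c_\alpha$. Each set $B_\alpha=N(\{z,c_\alpha\})\subseteq X$ has weight at least $2\delta-1$. By rigidity it is disjoint from $N(c_{\alpha'})$ for $\alpha'\ne\alpha$. Thus $R$ contains $W_q$, so $H$ is Kempe-regular. Also $\delta+(q-2)(2\delta-1)\le\frac12+\frac1{2q}$, which is the required bound.
\end{proof}

\section{Proof of the main results}\label{sec:main}

By Theorem~\ref{thm:general}, for the upper bounds it suffices to bound $\delta$ in the general setup.

\subsection{Proof of Theorem~\ref{thm:bip}}

If $H$ is regular, mapping it to an edge gives $2f(uv)=\phi(u)+\phi(v)$. Lemma~\ref{lem:additive} and \eqref{eq:reglow} finish this case.

Let $H$ be non-regular. For a path $uxu'$ in $R$, move single vertices of $H$ from $u$ to $u'$ as in Lemma~\ref{lem:moves}. This shows $f(xu)=f(xu')$. So the components of $R$ are monochromatic, there are at least $q$ of them, and $\delta\le1/q$. Take edges $uv,u'v'$ of different colors. Move a component $U$ of $H$ from one to the other, and average over its two orientations. This gives
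\[
\frac{e_H(U)}{e(H)}\big(f(uv)-f(u'v')\big)=\frac{|U|}{2|H|}\big(\phi(u)+\phi(v)-\phi(u')-\phi(v')\big).
\]
So $R$ exists only if $e_H(U)/|U|$ is the same for all components. In that case $q$ disjoint equal cliques, one in each color, show that $\delta_q^*(H)\ge1/q$.\qed

\subsection{Proof of Theorem~\ref{thm:tri}}

By Lemma~\ref{lem:C4}, either $k=3$, or $k=4$ and the $4$-wise $C_4$-condition holds.

Let $H$ be regular. If $k=3$, then $\phi(v)=2f_K(v)-f(K)$, so $\delta\le\frac{q+1}{2q}\le\frac23$ by Lemma~\ref{lem:additive}. If $k=4$, then $\delta\le\delta_q^*(K_3)$ by Lemma~\ref{lem:regular}. In view of \eqref{eq:reglow}, only the lower bound in the first line remains. For $q\le8$, apply Lemma~\ref{lem:pack} to a triangle with three colors, taking $y_1=y_2=y_3=\max\{\frac14,\frac{q-3}{2q}\}$. This gives the values in Theorem~\ref{thm:CCGL}. For $q\ge9$, \eqref{eq:eij} with $A_4=\emptyset$ shows that every $3$-coloring has equal classes, so $\dex(H)=2/3$.

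Let $H$ be non-regular. If $k=4$, then $\phi$ is constant by Lemma~\ref{lem:local}(ii). Some coloring has $e_4=0$, so $f_K(v)=3\uu$ by Lemma~\ref{lem:local}(iii), and hence $q=3$. Conversely, under the $4$-wise $C_4$-condition the properly $3$-edge-colored $K_4$ has the constant potential $\uu$, which gives $3/4$.

If $k=q=3$, then $H$ is $3$-linear. This follows from Lemma~\ref{lem:local}(ii) if $\phi$ is not constant. If $\phi$ is constant, triangles have three colors, so $e_i=2/3$ always and $H$ is $3$-linear with $\lambda=0$. Conversely, for $3$-linear $H$ a triangle with three colors gives $2/3$.

If $k=3$ and $q\ge4$, then $\phi$ is not constant and Lemma~\ref{lem:three} applies. Conversely, let $H$ be Kempe-regular and $\varepsilon=\frac1{2q(2q-3)}$. Weight $W_q$ by $w(z)=\frac12-\varepsilon$, $w(b_\alpha)=2\varepsilon$ and $w(c_\alpha)=\frac1{2q}$. This pattern is balanced and has minimum degree $\frac12+\varepsilon$.\qed

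\subsection{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:general} gives $\delta_q^*(H)\ge\dW(H,q)$. By Lemma~\ref{lem:exclow}, (ii) implies (i) or (iii). Under (iii) we need only consider patterns with $\delta>\frac{3r-5}{3r-2}$. By Lemma~\ref{lem:C4}, $k\in\{r,r+1\}$. If $\phi$ is constant, any $k$-clique with equal weights is a balanced windmill of minimum degree $1-1/k\ge\delta$. Otherwise Lemma~\ref{lem:regular} or Lemma~\ref{lem:nonreg} gives $\delta\le\dW(H,q)$.

If $H$ violates the $r$-wise $C_4$-condition, it violates the $k$-wise condition, so $R$ does not exist. Finally, suppose $R$ exists. If $\phi$ is constant then $q\le\binom{r+1}2$. If $H$ is regular then $q\le\binom{r+1}2+2$, by Lemma~\ref{lem:regular} and Theorem~\ref{thm:CCGL}. Otherwise Lemma~\ref{lem:few} applies. In each case $q<2r(r-1)$.\qed

\subsection{Proof of Theorem~\ref{thm:clique}}

By Lemma~\ref{lem:regular}, we may assume that $R$ is a windmill of order $r+1$, possibly split. Write $\delta=1-(1-y)/r$, so that $0<y\le\frac1{r+1}$.

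We first find a vector $F$ such that every $(r+1)$-clique has a subgraph with $\binom r2$ edges, color counts $F$ and maximum degree at most $r-1$. We use Lemma~\ref{lem:moves}(iii). If all blades have the same color, as must be the case when $R$ is split, delete a fixed hub vertex, namely the split one if there is one. Otherwise delete the blade and, at each hub vertex, one edge to the blade in the blade's color.

Let $O$ consist of the $b$ most frequent colors of $F$, so that $F_O\ge b(a+1)$. We use the greedy choice from Erd\H{o}s's proof of Tur\'an's theorem. Choose $v_0,\dots,v_r$ in turn, each minimizing $\phi_O$ in the common neighborhood of the earlier ones. Move the weight of every vertex to the first $v_i$ that it misses. This does not increase $\sum w\phi_O=b/q$, and $v_i$ gets weight $(1-y_i)/r$ with $y_i\ge y$ and $\sum y_i=1$.

This clique has $b(a+1)$ edges with colors in $O$ forming a graph of maximum degree at most $bs$. All sizes in \eqref{eq:size} are nonnegative, and $\sum(y_i-y)=1-(r+1)y$. Dividing by $b$, we get
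\begin{equation}\label{eq:cl}
a+b/q\ge(a+1)(1-2y)-s\big(1-(r+1)y\big),
\end{equation}
that is, $((r+1)s-2a-2)y\le s-1+b/q$. At $y=\frac1{r+1}$ this inequality is equivalent to $q-b\le r$, so it fails there. If $b(q-b)\ge(r-1)q$, then $s-1+b/q\le0$, so it fails on all of $(0,\frac1{r+1}]$. Otherwise it gives the stated bounds.

If $s$ is an integer, take $y$ with equality in \eqref{eq:cl}. Apply Lemma~\ref{lem:pack} with $t=r$, $y_1=1-ry$ and all other $y_i=y$. Give each of $b$ colors $a+1$ edges, at least $s$ of them at vertex $1$, and give every other color $a$ edges.\qed

\section{Examples}\label{sec:ex}

We use a construction from \cite{BCG}. Take classes $A_1,\dots,A_r$, and in each class choose a \emph{root} joined to all vertices of the other classes. Further edges between classes can be added freely. The resulting graph has a unique $r$-coloring up to permutation, any two classes span a connected graph, and it is non-regular if the class sizes differ.

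For example, take sizes $4,N,N+1$ with $N$ large and even, and $\frac N2(|H|-2|A_l|)$ edges between $A_i$ and $A_j$ for $\{i,j,l\}=\{1,2,3\}$. This graph is non-regular and Kempe-regular, and $\dex(H)\to1/2$ as $N\to\infty$. So the value $\frac12+\frac1{2q(2q-3)}$ occurs for every $q\ge4$.

\subsection{Windmills do not always suffice}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take class sizes $3,N,N,N,N+1$, with $N(|A_i|+|A_j|-N-1)$ edges between $A_i$ and $A_j$. Then $H$ is non-regular and $5$-linear with $\kappa=1/4$, so \eqref{eq:local} reads $6\phi(v)=4f_K(v)-f(K)$. Also $\dex(H)\to3/4$ as $N\to\infty$. It suffices to give a balanced pattern, independent of $N$, with minimum degree above $3/4$, and to show that $\dW(H,6)=\dex(H)$. We use rescaled weights of total $\nu=4+\theta$. Balance then means that every coordinate of $6\sum w\phi$ equals $\nu$.

\emph{The pattern.} Name the colors by the pairs from $\{1,2,3,4\}$. Let $X_4=\{x_4\}$, and for $i\le3$ let $X_i$ consist of $x_i$ and three vertices $x_{ij}$ with $j\in\{1,2,3,4\}\setminus\{i\}$. Join $X_i$ completely to $X_j$ in color $ij$. For each $x_{ij}$ add a vertex $z_{ij}$, joined in color $ij$ to $x_{ij}$, to $x_h$ for $h<i$, and to all of $X_h$ for $h>i$. Add a vertex $z$ joined in color $34$ to $x_1,\dots,x_4$.

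This graph is $5$-partite, and every transversal of $X_1,\dots,X_4$ has exactly one common neighbor. So a homomorphism from $H$ sends four classes into the four sets $X_i$ and, because of the roots, sends the fifth class to a single vertex. Formula \eqref{eq:local} assigns the same value to all vertices of $X_i$, whichever $5$-clique is used. Hence \eqref{eq:pot} reduces to the case of one clique, and $\phi$ is a potential.

Let $p_i=10^{-i-2}$ for $i\le3$, $p_4=0$ and $\varepsilon=10^{-7}$. Give $x_{ij}$ weight $4^{i-1}/200$, and weight $x_i$ so that $w(X_i)=1-3p_i$. Give $z$ weight $6\varepsilon$ and $z_{ij}$ weight $p_i+m_{ij}\varepsilon$, where
\[
(m_{12},m_{13},m_{14})=(1,-2,1),\quad(m_{21},m_{23},m_{24})=(0,-1,1),\quad(m_{31},m_{32},m_{34})=(3,2,-5).
\]
Then $\theta=6\varepsilon$, and the added vertices of color $ij$ have total weight $p_i+p_j+\varepsilon$. So the coordinate $ij$ of $6\sum w\phi$ is
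\[
4(2-3p_i-3p_j)-\nu+12(p_i+p_j+\varepsilon)=\nu.
\]

The vertex $x_i$ misses weight exactly $1$. The vertex $x_{ij}$ misses $1-w(z_{ij})+\sum_{h>i}3p_h+6\varepsilon\le1$. The added vertices have total weight below $1/200$. So $z_{ij}$ misses at most $\frac1{200}+\frac{4^{i-1}-1}{200}+1-\frac{4^{i-1}}{200}=1$, and $z$ misses at most $64/200$. The minimum degree is therefore $1-1/\nu>3/4$.

\emph{No windmill.} Suppose that a balanced windmill has $\delta>\dex(H)$. Since $6$ divides neither $\binom52$ nor $\binom62$, its potential is not constant. By Section~\ref{sec:nonreg}, $k=5$ and the windmill is rigid and $K_6$-free. So it is unsplit and of order $5$. With one blade, an edge $uv$ contributes $4(w(u)+w(v))-\nu<\nu$ to its color. Each of the six colors would then need two of the ten edges.

So there are at least two blades $u_iv_i$. Let their total weight be $1+b$. Every blade vertex has weight at least $b$, so $\theta\le b\le1/3$. Any $j$ hub vertices have weight at least $j+\theta-b$. Let $\rho_i=(w(u_i)+w(v_i))/(1+b)$, and evaluate $\phi$ on the hub by averaging \eqref{eq:local} over the blades with probabilities $\rho_i$. Then $6\sum w\phi=\sum_e\omega(e)f(e)$, where for hub vertices $x,y$,
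\begin{align*}
\omega(xy)&=4(w(x)+w(y))-\nu\in[\nu+2\theta-4b,\ \nu),\\
\omega(xu_i)&=4w(u_i)+\rho_i(4w(x)-\nu)\ge4b(1-\rho_i),\qquad\omega(u_iv_i)=\rho_i(4b-\theta),
\end{align*}
and similarly for $xv_i$. All these numbers are nonnegative.

Fix a hub edge. Its color $\gamma$ must appear on other edges. We obtain a contradiction by showing that these contribute at least $4b-\theta$. This is clear if they include a hub edge or all the blades. In the remaining cases we use Lemma~\ref{lem:moves}(iii). If no blade has color $\gamma$, then some hub vertex sends $\gamma$ to every blade, contributing at least $4b$. If some but not all blades have color $\gamma$, then all three hub vertices send $\gamma$ to such a blade $u_iv_i$. In the sum of $\omega$ over these three edges and $u_iv_i$, the terms in $\rho_i$ cancel, leaving at least $12b$.
\end{proof}

\subsection{Cliques may need several blades}

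\begin{proposition}\label{prop:blades}
Let $r$ be large and $q=\binom r2-r$. Then $\delta_q^*(K_r)>1-1/r$, but no balanced windmill with one blade, split or not, has minimum degree above $1-1/r$.
\end{proposition}
\begin{proof}
Take a hub $z,x_1,\dots,x_{r-2}$ and blades $u_iv_i$ for $1\le i\le r-1$. Give color $1$ to the blades and to the edges at $z$. Join $x_j$ in color $j$ to $u_1,\dots,u_j,v_{j+1},\dots,v_{r-1}$, and in color $j+1$ to the other blade vertices. Use each of the $\binom{r-2}2$ colors outside $\{2,\dots,r-2\}$ on one edge $x_ix_j$. Then \eqref{eq:regpot} with $t=r$ is consistent across blades, so it defines a potential.

Give the hub vertices rescaled weight $1$, each $v_i$ weight $\theta$, and each $u_i$ weight $\frac{1+\theta}{r-1}-\theta$. For small $\theta\ge0$ the minimum degree is $1-\frac1{r+\theta}$. Normalize the weights, and omit from $\binom r2\sum w\phi$ the terms coming from edges at $z$. At $\theta=0$, every coordinate of what remains is at most $1+\frac1{r-1}<1+\frac2{r-3}=\binom r2/q$. So for small $\theta>0$, splitting $z$ gives a balanced pattern.

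Suppose that one blade suffices for infinitely many $r$. Delete the split vertex, or any vertex if there is none. By \eqref{eq:size}, we get $y_1\ge\dots\ge y_r>0$ of sum at most $1$ and a $q$-coloring of $K_r$ in which every color has total size at most $1+o(1)$. The \emph{excess}, meaning the number of edges minus the number of colors used, is at least $r$. Pass to a subsequence on which $y_1\to\ell_1$ and $y_2\to\ell_2$.

If $\ell_1>1/2$, edges avoiding vertex $1$ have size at least $y_1$ and so have distinct colors. The excess is then at most $r-1$. If $\ell_1=\ell_2=1/2$, then apart from the edge $12$ there are $2(r-2)$ edges of size $1/2+o(1)$, and the rest have size $1-o(1)$. The excess is again at most $r-1$.

Otherwise $\ell_1\le1/2$ and $\ell_2<1/2$. Fix a small $\eta>0$ and discard the $O(1)$ edges $ij$ with $y_i,y_j>\eta$. The remaining edges at vertex $1$ have size at least $1/2-2\eta$, and the others have size at least $1-\ell_2-2\eta$. So only edges at vertex $1$ can share a color, and only in pairs. The excess is at most $r/2+O(1)$. Each case is a contradiction.
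\end{proof}

\end{document}
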